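\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.3in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The $k$-Ellipse in Signed Polar Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Nie, Parrilo and Sturmfels found the degree of the irreducible
equation of the $k$-ellipse and wrote that equation as a symmetric
determinant. We give a short proof of their theorem which needs no field
extensions, tensor products or diagonalization. Irreducibility comes from
writing the foci in polar coordinates and letting the radii be negative.
The degree comes from the triangle inequality. Both arguments also work
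with weights and in higher dimensions.
\end{abstract}

\section{Introduction}

Let $r_i=\|z-f_i\|$ be the distance from a point $z=(x,y)$ of the real
plane to a point $f_i=(u_i,v_i)$. A {\em circle} is given by $r_1=d$, and
squaring once turns this equation into the polynomial
\[
p_1 \;=\; d^2-r_1^2 \;=\;
\det\begin{bmatrix} d+x-u_1 & y-v_1\\ y-v_1 & d-x+u_1\end{bmatrix}.
\]
An {\em ellipse} is given by $r_1+r_2=d$, and squaring twice leads to
\[
p_2 \;=\; (d+r_1+r_2)(d+r_1-r_2)(d-r_1+r_2)(d-r_1-r_2).
\]
Although there are four factors, $p_2$ is only quadratic in $(x,y)$. The
reason is that the two middle factors stay bounded as $z$ moves away from
the foci.

The {\em $k$-ellipse} with distinct {\em foci} $f_1,\ldots,f_k$ and
{\em radius} $d>0$ is the set
\begin{equation}\label{eq:ellipse}
\bigl\{\, z\in\re^2 \,:\, r_1+\cdots+r_k=d \,\bigr\}.
\end{equation}
As in \cite{NPS}, its equation is sought in the ring
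$R=\Z[x,y,d,u_1,v_1,\ldots,u_k,v_k]$, where the radius and the foci are
indeterminates. A polynomial in $R$ {\em vanishes on the $k$-ellipse} if it
is zero on (\ref{eq:ellipse}) for all distinct foci and all $d>0$. Our aim
is to reprove the following result, which is Theorem 1.1 of \cite{NPS}.

\begin{theorem}[Nie, Parrilo and Sturmfels]\label{thm:main}
Up to sign, exactly one irreducible polynomial $p_k\in R$ vanishes on the
$k$-ellipse. Its degree in $(x,y)$ equals
\[
N_k \;=\;
\begin{cases}
2^k & \text{for odd $k$,}\\
2^k-\binom{k}{k/2} & \text{for even $k$.}
\end{cases}
\]
Moreover, $p_k=\det(xA_k+yB_k+C_k)$ for symmetric matrices of size
$2^k\times 2^k$, where $A_k$ and $B_k$ are integer matrices and $C_k$ is a
matrix of linear forms in $d,u_1,v_1,\ldots,u_k,v_k$.
\end{theorem}

The proof in \cite{NPS} starts from the product of the $2^k$ expressions
$d\pm r_1\pm\cdots\pm r_k$. Galois theory and integrality show that this
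product is an irreducible polynomial, given that the $r_i$ generate a field
extension of degree $2^k$. The diagonalization of a tensor sum identifies
the product with a determinant. A second diagonalization brings the matrix,
restricted to a line, to the form $tE+C$, and the degree is read off from
the rank of $E$. This last step calls for an additional check, since in
general the rank of $E$ only bounds the degree of $\det(tE+C)$ from above.
Nie and Sturmfels \cite{NS} carried the tensor and Galois arguments over to
matrix cubes. Jiang and Han \cite{JH} determined the singularities and the
genus of the curve, taking Theorem~\ref{thm:main} as known.

We keep the matrix and the product of \cite{NPS}, and we change the
arguments. The main observation is that, once the foci are allowed to move,
all the branches $d=\pm r_1\pm\cdots\pm r_k$ are covered by a single
analytic parametrization: a distance changes sign when its focus slides
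through $z$. This gives irreducibility and uniqueness together. For the
degree we count the unbounded factors, as we just did for $p_2$.

These arguments have antecedents. That a parametrized variety is irreducible
is a standard principle \cite[Ch.~4, \S5]{CLO}. The closest argument we know
is that of Hattori and Takayama \cite[Prop.~2.5]{HT}, who treat
$\prod(1\pm\sqrt{x_1}\pm\cdots\pm\sqrt{x_m})$, for independent variables
$x_i$, by substituting $x_i=t_i^2$. Jiang and Han \cite[\S3]{JH} examine the
factors of $p_k$ one at a time to locate the points at infinity. The block
determinant rule in Lemma~\ref{lem:product} is classical; see \cite{Sil}.

Section 2 contains the whole proof of Theorem~\ref{thm:main}. Section 3
deals with numerical foci and radii, Section 4 with weights and higher
dimensions, and Section 5 with a question that the method leaves open.

\section{Derivation of the Equation and Its Degree}

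We build the matrix one focus at a time. Let $L_0$ be the $1\times1$ matrix
$[\,d\,]$, and put
\begin{equation}\label{eq:rec}
L_j \;=\;
\begin{bmatrix}
L_{j-1}+(x-u_j)I & (y-v_j)I\\
(y-v_j)I & L_{j-1}-(x-u_j)I
\end{bmatrix}
\qquad (j=1,\ldots,k).
\end{equation}
By induction, $L_k=xA_k+yB_k+C_k$ has the shape required in
Theorem~\ref{thm:main}, and $L_j-dI$ does not involve $d$. Hence
$P:=\det L_k$ lies in $R$ and is monic of degree $2^k$ in $d$.

\begin{lemma}\label{lem:product}
For all real values of the variables,
\begin{equation}\label{eq:product}
P \;=\; \prod_{\sigma\in\{-1,1\}^k}
\bigl(d+\sigma_1r_1+\cdots+\sigma_kr_k\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write (\ref{eq:rec}) as
$\left[\begin{smallmatrix}X&Y\\Y&W\end{smallmatrix}\right]$. The block $Y$
is scalar, so the determinant is $\det(XW-Y^2)$. (Multiply on the right by
$\left[\begin{smallmatrix}W&0\\-Y&I\end{smallmatrix}\right]$ and cancel
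$\det W$, which is monic in $d$.) Thus
\[
\det L_j \;=\; \det\bigl(L_{j-1}^2-r_j^2I\bigr)
\;=\; \det(L_{j-1}+r_jI)\cdot\det(L_{j-1}-r_jI).
\]
The last two factors are $\det L_{j-1}$ with $d$ replaced by $d\pm r_j$, and
induction gives (\ref{eq:product}).
\end{proof}

Next we write the foci in polar coordinates centered at $z$, with radii of
either sign. Let $\varphi$ send
$(z,t_1,\theta_1,\ldots,t_k,\theta_k)\in\re^{2k+2}$ to the point
$(z,d,f_1,\ldots,f_k)$ given by
\begin{equation}\label{eq:polar}
d \,=\, t_1+\cdots+t_k, \qquad
f_i \,=\, z+t_i\,(\cos\theta_i,\,\sin\theta_i).
\end{equation}
For given $z$ and $f_i$, the possible values of $t_i$ are $r_i$ and $-r_i$;
adding $\pi$ to $\theta_i$ exchanges them. So, by (\ref{eq:product}),
{\em the image of $\varphi$ is the set of all real zeros of $P$}.

\begin{lemma}\label{lem:divides}
If $F\in R$ and $F\circ\varphi$ is zero on a nonempty open set, then $P$
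divides $F$.
\end{lemma}

\begin{proof}
The function $F\circ\varphi$ is real analytic on $\re^{2k+2}$, so it is zero
everywhere by the identity theorem. Divide by the monic polynomial $P$ to
get $F=QP+H$ in $R$, with $\deg_d H<2^k$. Then $H$ vanishes on the image of
$\varphi$, that is, whenever $d=\pm r_1\pm\cdots\pm r_k$. These $2^k$
numbers are distinct for $z=(0,0)$ and $f_i=(2^i,0)$, and hence for all
$(z,f_1,\ldots,f_k)$ nearby. There $H$, as a polynomial in $d$, has too many
roots. Its coefficients therefore vanish on a nonempty open set, and $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $P=FG$ in $R$. Then $(F\circ\varphi)(G\circ\varphi)=0$. Either
$F\circ\varphi$ is zero everywhere, or $G\circ\varphi$ is zero on the
nonempty open set where $F\circ\varphi$ is not. By Lemma~\ref{lem:divides},
$P$ divides $F$ or $G$, so $P$ is irreducible. It vanishes on the
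$k$-ellipse by (\ref{eq:product}). If $F$ is any polynomial that vanishes on
the $k$-ellipse, then $F\circ\varphi$ is zero on the open set
$\{0<t_1<\cdots<t_k\}$, so $P$ divides $F$. Hence $p_k$ is unique up to
sign, and we may take $p_k=P=\det L_k$.

To find the degree, fix foci and a radius with
$d>c:=\|f_1\|+\cdots+\|f_k\|$, and let $\rho=\|z\|$. The triangle inequality
gives $|r_i-\rho|\le\|f_i\|$, so the factor of (\ref{eq:product}) indexed by
$\sigma$ differs by at most $c$ from
\[
d+(\sigma_1+\cdots+\sigma_k)\,\rho .
\]
If $\sum\sigma_i=0$, this factor stays between the positive numbers $d-c$
and $d+c$. Otherwise it is asymptotic to a nonzero multiple of $\rho$. The
first case occurs $\binom{k}{k/2}$ times for even $k$ and never for odd $k$.
So $|P|/\rho^{N_k}$ lies between two positive constants for large $\rho$.
Now a polynomial of degree $m$ is $O(\rho^m)$, and it has exactly this order
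along any ray on which its leading form is nonzero. Therefore $P$ has degree
$N_k$ in $(x,y)$ for all parameters in the open set $\{d>c\}$. No nonzero
polynomial in the parameters vanishes throughout that set, so $P\in R$ has
degree $N_k$ in $(x,y)$ too.
\end{proof}

\section{Numerical Parameters and Semidefiniteness}

Theorem~\ref{thm:main} is now proved. We add that its degree formula
survives every substitution of real foci and a positive radius, and we
recover the matrix inequality of \cite[Thm.~2.3]{NPS}. The limit used here
is the one computed in \cite[\S3]{JH}.

\begin{corollary}\label{cor:fixed}
For any $f_1,\ldots,f_k\in\re^2$ and any $d>0$, the specialization of $p_k$
in $\re[x,y]$ has degree $N_k$. The matrix $L_k$ is positive semidefinite
exactly when $r_1+\cdots+r_k\le d$.
\end{corollary}

\begin{proof}
The degree is at most $N_k$ by Theorem~\ref{thm:main}. Let $z=\rho e$ for a
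unit vector $e$, and let $\rho\to\infty$. Then
$r_i=\rho-\langle e,f_i\rangle+o(1)$, so a factor with $\sum\sigma_i=0$
tends to $d-\langle e,\sum\sigma_if_i\rangle$. Since $d>0$, this limit is
zero for at most two unit vectors $e$. For all but finitely many $e$, then,
$p_k/\rho^{N_k}$ has a nonzero limit, and the degree is $N_k$.

Replacing $d$ by $d-\lambda$ in (\ref{eq:product}) shows that the factors
are the eigenvalues of $L_k$. The least of them is $d-r_1-\cdots-r_k$.
\end{proof}

\section{Generalizations}

Fix $n\ge2$ and positive real {\em weights} $w_1,\ldots,w_k$, and let
$z,f_1,\ldots,f_k$ range over $\re^n$. The {\em weighted $k$-ellipsoid} is
given by $\sum w_ir_i=d$. The degree formulas in Theorems 4.1 and 4.3 of
\cite{NPS} are special cases of the next statement.

\begin{theorem}
The product $P^w=\prod_{\sigma}\bigl(d+\sum_i\sigma_iw_ir_i\bigr)$ is an
irreducible real polynomial in $d$ and the coordinates of
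$z,f_1,\ldots,f_k$. It divides every polynomial that vanishes on the
weighted $k$-ellipsoid for all distinct foci and all $d>0$. Its degree in
$z$ is the number of $\sigma\in\{-1,1\}^k$ with $\sum\sigma_iw_i\neq0$.
\end{theorem}

\begin{proof}
The product is even in each $r_i$, so it is a polynomial, and it is monic of
degree $2^k$ in $d$. Replace (\ref{eq:polar}) by $d=\sum w_it_i$ and
$f_i=z+t_i\,e(\theta_i)$, where $e$ is the analytic map from $\re^{n-1}$
onto the unit sphere given by spherical coordinates. The image is again the
set of all real zeros. The proofs of Lemma~\ref{lem:divides} and
Theorem~\ref{thm:main} now apply, with $f_i=(2^i/w_i,0,\ldots,0)$ in the
former and $c=\sum w_i\|f_i\|$ in the latter.
\end{proof}

For $n=2$, multiplying $x-u_j$ and $y-v_j$ by $w_j$ in (\ref{eq:rec}) gives
a symmetric matrix with determinant $P^w$. The proof also shows why $n=1$
must be excluded. The unit sphere is then disconnected, and $P^w$ splits
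into linear factors.

\section{An open question}

\paragraph{Irreducibility for fixed foci and radius}
Here, as in \cite{NPS}, irreducibility refers to the ring $R$. Unlike the
degree, it can be lost under specialization. For instance, the foci
$(\pm1,0)$ and the radius $d=2$ give $p_2=-16y^2$. In this example the
ellipse has collapsed to a segment. Is the specialization of $p_k$
irreducible in $\re[x,y]$ whenever the foci are distinct and the region
$\{r_1+\cdots+r_k\le d\}$ has an interior point? We do not know. Our argument
moves the foci, so it does not decide this.

\end{document}
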